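\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\EAR}{\mathrm{EAR}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Non-linear Agents as Random Linear Agents:\\
A Short Analysis of Demand-Based Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Hartline and Li show that an auction with approximation factor $\gamma$
for linear buyers can be turned into a dominant-strategy auction with factor
$\gamma\zeta$ for non-linear buyers, where $\zeta$ is the loss from posting
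prices to one buyer. We give a simpler proof. A demand curve is the survival
function of a random bid, so it suffices to run the linear auction on sampled
bids and charge expected payments. We also simplify the bounds on $\zeta$,
which take up most of the original argument. For private budgets independent
of regular values, one elementary inequality improves the bound from $3$ to
$2$, which is tight.
\end{abstract}

\section{Introduction}

An advertiser may be unable to pay what an impression is worth to her, and a
household may dislike paying for a license that it is not sure to receive.
The value of such a buyer does not determine what she will pay for a chance
of winning. The optimal auction of \citet{Mye81} is designed for buyers whose
utility is value minus payment, and its guarantees do not apply to her.

\citet{FHL}, henceforth FHL, show how to recover these guarantees. Their main
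theorem is a reduction (their Theorem~3, for the mechanism of their
Theorem~1). It starts from an auction that is a $\gamma$-approximation to the
ex ante relaxation for linear buyers. It produces an auction that is truthful
for non-linear buyers and is a $\gamma\zeta$-approximation for them, provided
that per-unit prices lose at most a factor $\zeta$ on each buyer. They then
bound $\zeta$ for risk aversion and for budgets. This paper asks how little is
needed to prove these results.

The first difficulty is to construct the auction. FHL compute a market
clearing price for every supply, choose demands at these prices monotonically
and possibly at random, and use the choices to draw a quantile for each buyer.
They check that quantiles are uniform, compute revenue in quantile space, and
treat ties in a separate appendix. We need none of these steps
(Section~\ref{sec:auction}). We read a buyer's demand at price $p$ as the
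probability that a random bid is at least $p$. The linear auction is run on
these bids, and each buyer pays the average of her linear payment over her own
bid. The two auctions then have equal revenue by construction.

Passing from this equality to the factor $\gamma\zeta$ takes one chain of
inequalities (Section~\ref{sec:reduction}). That chain is FHL's, and we do not
shorten it. The same is true of their deduction of max-min optimality
(Section~\ref{sec:robust}).

The second difficulty is to bound $\zeta$ (Section~\ref{sec:models}). For a
private budget, FHL split the optimal mechanism in two and bound the parts in
three lemmas, using a comparison with the monopoly reserve, a random price and
a geometric argument. They obtain $\zeta\le3$. We post the larger of the median
value and the market clearing price, and integrate one inequality. This gives
$\zeta\le2$, which is best possible. For a public budget, the inequalities of
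Jensen and Chebyshev replace Lagrangian duality and ironing. Our proofs invoke
no result of FHL.

\subsection{Related Work}

The model, the notion of resemblance and the comparison with linear agents
having the same demand are due to FHL. Our auction is a reformulation of
theirs in the space of bids. For i.i.d.\ budget-constrained buyers, their
Proposition~2 already derives a second-price auction on random bids from the
quantile construction. We take random bids as the starting point for every
utility model. Earlier, \citet{AFHH13} map multi-dimensional types to random
quantiles using ex ante optimal mechanisms, and \citet{Bai17} elicits demands
for winning probabilities.

The decomposition that FHL use for private budgets appears in \citet{FHL19}
and builds on \citet{Abr06}, who obtains a factor of $2$ when buyers have no
unit-demand constraint. With that constraint, we know of no earlier bound
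below $3$ in the present model. Our Lemma~\ref{lem:mix} is a standard form of
the payment identity of \citet{Mye81}; \citet{CMM11} use it for budgets in a
similar way. It is folklore that the median price earns half of the optimal
revenue from a regular linear buyer \citep[cf.][]{DRY15}, and our inequality
extends this fact to budgets and limited supply. It needs only
quasi-regularity, a condition studied by \citet{FJ24}, who trace it to
Hartline and Roughgarden. For risk aversion we follow FHL, but prove the
classical $1/e$ bound \citep{BP65} in place instead of citing it.

\section{Model}
\label{sec:model}

A seller has $m$ identical items and faces $n$ unit-demand agents with
independent private types. We omit the index $i$ when discussing one agent.

\paragraph{Utilities and Mechanisms.}
An agent of type $t$ maximizes the expectation of $u(t,x,p)$, where
$x\in\{0,1\}$ is her allocation, $p\ge0$ is her payment, and $u(t,0,0)=0$. She
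is \emph{linear} if her type is a value $v$ and $u=vx-p$. We write BIC and DSIC
for Bayesian and dominant-strategy incentive compatibility, and IIR for interim
individual rationality.

\paragraph{Demand.}
At a \emph{per-unit price} $p$, the agent may buy any winning probability
$z\in[0,1]$ for the sure payment $zp$. Let $Z^t(p)$ be the set of her optimal
choices. The standing assumptions of FHL give the following.

\begin{assumption}[Ordinary good]
\label{asp}
For each $t$, the correspondence $Z^t$ has nonempty compact values, is upper
hemi-continuous, and is weakly decreasing in the strong set order. Also,
$1\in Z^t(0)$, and $Z^t(p)=\{0\}$ for some $p$.
\end{assumption}

Let $d^t(p)=\max Z^t(p)$, and let $D(p)=\E[d^t(p)]$ be the \emph{expected
demand curve}.

\paragraph{Revenue Curves.}
For $q\in(0,1]$, the \emph{market clearing price} $p^q$ is the highest price at
which some, possibly randomized, choice among optimal demands sells with
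probability $q$. The \emph{price-posting revenue curve} is $P(q)=qp^q$, with
$P(0)=0$, and $\bar P$ is its concave hull. By definition,
\begin{equation}
\label{eq:post}
\bar P(D(p))\ \ge\ P(D(p))\ \ge\ pD(p).
\end{equation}
The \emph{optimal revenue curve} $R(q)$ is the supremum of revenue over all
BIC and IIR single-agent mechanisms that sell with probability $q$.

\paragraph{Auctions for Linear Agents.}
A \emph{per-unit pricing mechanism} $\M$ receives bids $b_1,\dots,b_n\ge0$. As
a function of the other bids and of its own coins, it gives agent $i$ a price
$\rho_i\in[0,\infty]$ and a winning set $W_i$, which is $[\rho_i,\infty)$ or
$(\rho_i,\infty)$. She receives an item and pays $\rho_i$ if $b_i\in W_i$, and
otherwise receives and pays nothing. At most $m$ agents win.\footnote{FHL
describe these mechanisms by thresholds $Q_i$ on quantiles. In their notation
$\rho_i=p_i^{Q_i(q_{-i})}$, with $p_i^0=\infty$, and the coins are those that
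assign quantiles at atoms of the value distributions.}

\section{Auctions with Sampled Bids}
\label{sec:auction}

\subsection{Demand Curves as Bid Distributions}

\begin{lemma}
\label{lem:bid}
For every type $t$ there is a distribution $G^t$ on $[0,\infty)$ with
$G^t([p,\infty))=d^t(p)$ for all $p\ge0$. Both $G^t([p,\infty))$ and
$G^t((p,\infty))$ belong to $Z^t(p)$.
\end{lemma}

\begin{proof}
By Assumption~\ref{asp}, $d^t$ decreases weakly from $1$ to $0$, and its
one-sided limits at $p$ lie in $Z^t(p)$. In particular
$d^t(p-)\le\max Z^t(p)=d^t(p)$, so $d^t$ is left-continuous. It is therefore
the survival function of a distribution $G^t$, and
$G^t((p,\infty))=d^t(p+)\in Z^t(p)$.
\end{proof}

Draw a type $t$ and then a bid $b\sim G^t$, so that $\Pr[b\ge p]=D(p)$. The
linear agent with value $b$ is the \emph{linear analog} of the given agent.
The two have the same $D$. They also have the same $P$, because
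$p^q=\max\{p:D(p)\ge q\}$: at this price a mixture of $d^t(p)$ and $d^t(p+)$
sells exactly $q$, and every higher price sells less.

\subsection{The Auction}

\begin{definition}
The \emph{sampled-bid version} $\widehat\M$ of a per-unit pricing mechanism
$\M$ has three steps.
\begin{enumerate}
\item Each agent $i$ reports a distribution $G_i$ on $[0,\infty)$, that is, a
demand curve.
\item The seller draws $b_i\sim G_i$ independently and allocates as $\M$ does
on these bids.
\item Agent $i$ pays $\rho_i\,G_i(W_i)$ whether or not she wins, where
$\infty\cdot0=0$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:implement}
The auction $\widehat\M$ is ex post feasible and IIR, and reporting $G^{t_i}$
is a dominant strategy for each agent $i$. Its expected revenue
$\Rev(\widehat\M)$ equals the expected revenue $\Rev^L(\M)$ of $\M$ from the
linear analogs.
\end{theorem}

\begin{proof}
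Feasibility is inherited from $\M$. Fix the other bids and the coins, and hence
$\rho_i$ and $W_i$. A report $G_i$ buys the probability $z=G_i(W_i)$ at the
per-unit price $\rho_i$. By Lemma~\ref{lem:bid}, the report $G^{t_i}$ buys an
optimal $z$, which is at least as good as $z=0$. (If $\rho_i=\infty$, all
reports give $z=0$.) This proves the incentive claims.

The payment of agent $i$ is the expectation over $b_i$ of the payment
$\rho_i\mathbf 1[b_i\in W_i]$ that $\M$ would collect. Under truthful reports,
the bids are independent and distributed as the values of the linear analogs.
Hence the expected revenues agree.
\end{proof}

The last paragraph also applies to the quantile implementation of FHL. There,
too, the inputs to $\M$ are constructed to have the same law as for linear
agents, and payments are conditional expectations of linear payments. The
revenue guarantees below thus hold for either implementation.

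\section{Performance Guarantees}

\subsection{When Only Demand Is Known}
\label{sec:robust}

Suppose that the seller knows only $D_1,\dots,D_n$. She evaluates a mechanism
with voluntary participation by its worst Bayes--Nash equilibrium revenue over
all utility models with these expected demands.

\begin{theorem}
\label{thm:robust}
If a per-unit pricing mechanism $\M$ is revenue-optimal among all BIC and IIR
mechanisms for the linear analogs, then $\widehat\M$ is max-min optimal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:implement}, truthful play in $\widehat\M$ yields
$\Rev^L(\M)$ in every such model. The linear analogs form one of the models,
and by the revelation principle no equilibrium of any mechanism yields more
from them.
\end{proof}

Here, as usual, a truthful auction is evaluated at its truthful equilibrium.
Marginal revenue maximization, with ironing, is the optimal auction for
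independent linear agents and is a per-unit pricing mechanism
\citep{Mye81,BR89}. Taking it as $\M$ gives Theorem~2 of FHL.

\subsection{When Utilities Are Known}
\label{sec:reduction}

For curves $C=(C_1,\dots,C_n)$ on $[0,1]$, define the \emph{ex ante relaxation}
\[
\EAR(C)=\sup\Big\{\sum\nolimits_i C_i(q_i)\ :\ q\in[0,1]^n,\
\sum\nolimits_i q_i\le m\Big\}.
\]
No BIC and IIR auction earns more than $\EAR(R)$. Indeed, its interim outcomes
form single-agent mechanisms whose sale probabilities sum to at most $m$.

\begin{definition}[FHL]
An agent is \emph{$\zeta$-resemblant} if for every $q\in[0,1]$ there is
$q'\le q$ with $R(q)\le\zeta\bar P(q')$.
\end{definition}

We can now complete the proof of the main theorem.

\begin{theorem}[Reduction]
\label{thm:main}
Suppose that all agents are $\zeta$-resemblant, and let $\M$ be a per-unit
pricing mechanism with $\Rev^L(\M)\ge\EAR(\bar P)/\gamma$. Then $\widehat\M$ is
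feasible, DSIC and IIR, and $\Rev(\widehat\M)\ge\EAR(R)/(\gamma\zeta)$.
\end{theorem}

\begin{proof}
Given Theorem~\ref{thm:implement}, only the inequality remains. Let
$\sum_iq_i\le m$, and take $q_i'\le q_i$ from the definition of resemblance.
Then
\[
\sum\nolimits_iR_i(q_i)\le\zeta\sum\nolimits_i\bar P_i(q_i')
\le\zeta\,\EAR(\bar P)\le\gamma\zeta\,\Rev^L(\M)
=\gamma\zeta\,\Rev(\widehat\M).\qedhere
\]
\end{proof}

\subsection{Resemblance in the Leading Models}
\label{sec:models}

In this subsection the agent has a value $v\ge0$ whose distribution $F$ has a
density $f$, positive on an interval and zero elsewhere. Write $S=1-F$. The
proofs are in Appendix~\ref{apx}. Each exhibits a single price $r$ with
$D(r)\le q$ and $R(q)\le\zeta\,rD(r)$, which suffices by~\eqref{eq:post}.

\subsubsection{Risk Aversion}

A \emph{risk-averse} agent has utility $\varphi(vx-p)$, where $\varphi$ is
concave and strictly increasing with $\varphi(0)=0$. The function $\varphi$ is
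private and may be correlated with $v$.

\begin{proposition}
\label{prop:risk}
If the hazard rate $f/S$ is non-decreasing, a risk-averse agent is
$e$-resemblant.
\end{proposition}

The price is the mean of the highest $q$ fraction of values.

\subsubsection{Budgets}

An agent with \emph{budget} $w$ has utility $vx-p$ if $p\le w$, and $-\infty$
otherwise. The distribution $F$ is \emph{regular} if $v-S(v)/f(v)$ is
non-decreasing. It is \emph{quasi-regular} if $pS(p)/F(p)$ is non-increasing on
$\{F>0\}$, which is a weaker condition.

\begin{proposition}
\label{prop:private}
If $F$ is regular, or just quasi-regular, an agent whose private budget is
independent of her value is $2$-resemblant.
\end{proposition}

For each budget $w$, any mechanism acts as a mixture of take-it-or-leave-it
prices $p$. The supply constraint controls the average of $S(p)$, and the
budget controls the average of $\min\{p,r\}$. The proof bounds the revenue
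$pS(p)$ by a linear combination of these two functions. The same mixture
handles a known budget.

\begin{proposition}
\label{prop:public}
If $F$ is regular, an agent with a public budget is $1$-resemblant.
\end{proposition}

The constant in Proposition~\ref{prop:private} cannot be lowered.

\begin{example}[Tightness]
Let $S(p)=1/(1+p)$, which is regular since $v-S(v)/f(v)=-1$. Fix
$\delta\in(0,1)$. Independently of the value, the budget is $1/\delta$ with
probability $\delta^2$, and is $\delta^2$ otherwise. A per-unit price $p$ earns
$S(p)\,\E[\min\{p,w\}]\le S(p)(\delta^2+\delta^2p)=\delta^2$, so
$\bar P\le\delta^2$.

Now offer the winning probability $\delta$ for the payment $\delta^2$, with an
upgrade to probability one for a further $(1-\delta)/\delta$. All types with
$v>\delta$ buy, and those with $v>1/\delta$ and the high budget upgrade. The
revenue is
\[
\delta^2S(\delta)+\delta^2\,\frac{1-\delta}{\delta}\,S(1/\delta)
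=\delta^2\,\frac{2-\delta}{1+\delta}.
\]
Thus $\zeta\ge(2-\delta)/(1+\delta)$, which tends to $2$ as $\delta\to0$.
\end{example}

\section{Conclusions and Extensions}

Facing per-unit prices, a non-linear agent buys as a linear agent with a random
value would. Sampling that value gives the reduction of FHL, and one explicit
price gives each bound on $\zeta$. We end with two consequences.

\subsection{Large Markets}

For independent linear agents and $m$ units, sequential posted pricing, and
hence marginal revenue maximization, earns at least
$(1-1/\sqrt{2\pi m})\,\EAR(\bar P)$ \citep{Yan11}. By Theorem~\ref{thm:main},
the sampled-bid versions earn at least a $\frac12(1-1/\sqrt{2\pi m})$ fraction
of the optimal revenue from the agents of Proposition~\ref{prop:private}. The
bound of FHL has $\frac13$ in place of $\frac12$.

\subsection{Other Environments}

The passage from $\M$ to $\widehat\M$ uses no prior, so $\widehat\M$ is
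prior-free whenever $\M$ is. The proof of Theorem~\ref{thm:implement} also
works for any feasibility constraint. It allows correlated types as well, if
the linear analogs are given the joint distribution of the sampled bids.

\appendix

\section{Omitted Proofs}
\label{apx}

Fix a BIC and IIR single-agent mechanism with sale probability $q$ and revenue
$\Rev$. Let $x$ and $\pi$ denote a type's winning probability and expected
payment. If $q=0$, then IIR forces $\Rev=0$, so assume $q>0$.

For $s\in(0,1]$ let $V(s)=\max\{p:S(p)\ge s\}$ and $c(s)=sV(s)$. The derivative
of $c$ is $v-S(v)/f(v)$ at $v=V(s)$, so $c$ is concave when $F$ is regular.
Since $c\ge0$, the ratio $c(s)/(1-s)$ is then non-decreasing. Thus regularity
implies quasi-regularity.

\subsection{Risk Aversion}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
By Jensen's inequality, buying $z$ at the per-unit price $p$ gives utility at
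most $\varphi(z(v-p))$, with equality for $z\in\{0,1\}$. Hence $D=S$. Likewise,
IIR and Jensen's inequality give $\pi\le vx$ for every type.

The hazard rate condition says that $\ln S$ is concave, so $v$ has a finite
mean. Put $a=V(q)$ and $r=\E[v\mid v\ge a]$. Then
\[
\Rev\le\E[vx]\le aq+\E[(v-a)^+]=qr .
\]
Given $v\ge a$, the variable $S(v)$ is uniform on $[0,q]$. Therefore
$\ln S(r)\ge\E[\ln S(v)\mid v\ge a]=\ln q-1$. As $r\ge a$, we get
$q/e\le D(r)\le q$, and so $\Rev\le e\,rD(r)$.
\end{proof}

\subsection{Private Budget}

With a budget independent of the value,
\[
pD(p)=S(p)\,\E[\min\{p,w\}].
\]
In particular, $D$ is continuous on $(0,\infty)$ and tends to $0$.

\begin{lemma}
\label{lem:mix}
For each budget $w$ there is a measure $\mu$ on $\{p\ge0:S(p)>0\}$, of mass at
most $1$ and with $\int p\dd\mu\le w$, such that conditional on $w$ the sale
probability is $\int S(p)\dd\mu$ and the revenue is $\int pS(p)\dd\mu$.
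\end{lemma}

\begin{proof}
By IIR, types with budget $w$ are never charged more than $w$, so they can all
afford one another's outcomes. Taking the supremum over these types, set
\[
U(y)=\max\big\{0,\ \sup\nolimits_v\,(y\,x(v)-\pi(v))\big\},
\qquad y\in\mathbb R .
\]
This function is convex, has slopes in $[0,1]$, and vanishes for $y\le0$. Hence
$U(y)=\int(y-p)^+\dd\mu(p)$ for a measure $\mu$ on $[0,\infty)$ of mass at most
$1$. By BIC and IIR, the line $y\mapsto y\,x(v)-\pi(v)$ supports $U$ at $y=v$.
Outside the countably many kinks of $U$, it follows that
\[
x(v)=\mu([0,v]),\qquad \pi(v)=\int_{[0,v]}p\dd\mu\ \le\ w .
\]
Discard the part of $\mu$ on $\{S=0\}$, which affects these formulas for a null
set of values. Letting $v$ increase to the top of the support gives
$\int p\dd\mu\le w$. Averaging over $v$, whose law given $w$ is $F$, gives the
other two claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:private}]
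Let $r$ be the smallest price that is at least the median of $F$ and has
$D(r)\le q$. Put $\sigma=S(r)\le\frac12$. By continuity, $\sigma=\frac12$ or
$D(r)=q$. For every $p\ge0$,
\begin{equation}
\label{eq:key}
(1-\sigma)\,pS(p)\ \le\ (1-2\sigma)\,rS(p)+\sigma\min\{p,r\}.
\end{equation}
For $p\le r$, this is the sum of $(1-2\sigma)pS(p)\le(1-2\sigma)rS(p)$ and
$\sigma pS(p)\le\sigma p$. For $p\ge r$, it holds because quasi-regularity
gives $pS(p)\le pS(p)/F(p)\le r\sigma/(1-\sigma)$.

Integrate \eqref{eq:key} against the measure of Lemma~\ref{lem:mix}, note that
$\int\min\{p,r\}\dd\mu\le\min\{w,r\}$, and average over $w$. This yields
\[
(1-\sigma)\,\Rev\ \le\ (1-2\sigma)\,rq+rD(r)\ =\ 2(1-\sigma)\,rD(r),
\]
where the equality holds because $\sigma=\frac12$ or $q=D(r)$. Hence
$\Rev\le2\,rD(r)$.
\end{proof}

\subsection{Public Budget}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
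We may assume $\Rev>0$. Let $a=\Rev/q$, and let $z\in(0,1]$ be the mass of the
measure $\mu$ of Lemma~\ref{lem:mix}. Since $pS(p)\le c(S(p))$ and $c$ is
concave, Jensen's inequality for $\mu/z$ gives $aq\le z\,c(q/z)=qV(q/z)$. Thus
$S(a)\ge q/z$. Since $S$ is non-increasing, Chebyshev's integral inequality
gives
\[
z\,aq=z\int pS(p)\dd\mu\ \le\ \int p\dd\mu\cdot\int S(p)\dd\mu\ \le\ wq .
\]
Thus $\min\{1,w/a\}\ge z$, and $D(a)=S(a)\min\{1,w/a\}\ge q$. The market
clearing price $r=p^q$ is therefore at least $a$. It has $D(r)=q$ by
continuity, so $\Rev=aq\le rD(r)$.
\end{proof}

\end{document}
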